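# Ricci curvature and the porous medium flow: a characterization, and polynomial Wasserstein stability with the sharp exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a von Renesse–Sturm theorem for the porous medium equation $\partial_t\rho=\Delta\rho^m$. The bound $\mathrm{Ric}\ge -K$ is equivalent to an evolution variational inequality, to a stability estimate, and to semiconvexity of an energy, in a transport distance whose mobility saturates at a fixed density. We deduce that on noncollapsing $\mathrm{RCD}(-K,N)$ spaces the Lipschitz constant of the flow in the ordinary Wasserstein distance $W_2$ grows at most like $t^{1/(2(m-1))}$. The best previous bound was exponential in $t$ and restricted to smooth manifolds. The exponent is optimal in every dimension $n\ge2$.

## 1. Introduction

Let $S_t$ be the flow of
$$\partial_t\rho=\Delta P(\rho).$$
The model case is the porous medium equation (PME), $P(r)=r^m$ with $m>1$. Throughout, $\kappa=m-1$.

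### Previous results

For the heat flow, von Renesse and Sturm [vRS] proved that $\mathrm{Ric}\ge-K$ is equivalent to $W_2(S_t\mu,S_t\nu)\le e^{Kt}W_2(\mu,\nu)$, and to $(-K)$-convexity of the entropy. It is also equivalent to an evolution variational inequality (EVI), on which the theory of RCD spaces rests [AGS].

For the PME the corresponding picture is known when $K=0$, by work of Otto [O], Sturm [S] and Otto–Westdickenberg [OW]. For $K>0$, Ambrosio, Mondino and Savaré [AMS1] proved convexity inequalities and EVIs with a density-dependent remainder. The resulting stability rate $K\sup_r P(r)/r$ is infinite for the PME.

To my knowledge, the best stability estimate is that of De Ponti, Muratori and Orrieri [DMO]. Suppose an $n$-manifold has $\mathrm{Ric}\ge-K$ and the volumes of its unit balls are bounded below. Then, for measures of mass $M$,
$$W_2(S_t\mu,S_t\nu)\le \exp\Big\{CK\max\big[(tM^{\kappa})^{\frac{2}{2+n\kappa}},\,tM^{\kappa}\big]\Big\}\,W_2(\mu,\nu).\tag{1.1}$$
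On Cartan–Hadamard manifolds the term $tM^\kappa$ can be dropped, leaving a stretched exponential. They showed that (1.1) is optimal as $t\to0$, and deduced that the PME on hyperbolic space is not an EVI gradient flow in $W_2$. They also pointed out that a nonlinear version of the equivalence in [vRS] was missing, and left open the extension to metric measure spaces.

We settle both questions and show that the true long-time growth is polynomial.

### Results

Let $\mathcal X$ be the set of nonnegative functions in $L^1\cap L^\infty$. For $\lambda>0$ put
$$D_\lambda(\rho,\sigma)^2=\inf\Big\{\int_0^1\!\!\int\frac{|J^s|^2}{\gamma^s\wedge\lambda}\,ds\ :\ \partial_s\gamma^s+\operatorname{div}J^s=0,\ \gamma^0=\rho,\ \gamma^1=\sigma\Big\}.$$
This is a distance of Dolbeault–Nazaret–Savaré type [DNS]; the precise definition is in §2. Define
$$E_\lambda(\rho)=\int U(\rho),\qquad U''(r)=\frac{P'(r)}{r\wedge\lambda},\qquad U(0)=U'(0)=0.\tag{1.2}$$
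For the PME, $U(r)=r^m/\kappa$ when $r\le\lambda$. When $r\ge\lambda$ it equals $r^{m+1}/((m+1)\lambda)$ plus an affine function. So $(D_\lambda,E_\lambda)$ is Otto's gradient structure at low density and the classical $H^{-1}$ structure at high density.

**Theorem A.** Let $X$ be a complete connected Riemannian manifold. Fix $m>1$, $\lambda>0$ and $K\ge0$. Let $P(r)=r^m$ and $k=K\lambda^{m-1}$. The following are equivalent.

1. $\mathrm{Ric}\ge-K$.
2. For $\rho,\sigma\in\mathcal X$ with $D_\lambda(\rho,\sigma)<\infty$ and all $t\ge0$, the distance $D_\lambda(S_t\rho,\sigma)$ is finite and
$$\frac12\frac{d^+}{dt}D_\lambda^2(S_t\rho,\sigma)-\frac k2D_\lambda^2(S_t\rho,\sigma)\le E_\lambda(\sigma)-E_\lambda(S_t\rho).$$
3. $D_\lambda(S_t\rho,S_t\sigma)\le e^{kt}D_\lambda(\rho,\sigma)$ for all $\rho,\sigma\in\mathcal X$ and $t\ge0$.
4. $E_\lambda$ is $(-k)$-convex along every $D_\lambda$-geodesic.
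5. $W_2(S_t\rho,S_t\sigma)\le e^{kt}W_2(\rho,\sigma)$ for all $t\ge 0$ and all $\rho,\sigma\in\mathcal X$ of equal mass with $\rho,\sigma\le\lambda$.

Moreover, statements 2–5 hold on every $\mathrm{RCD}(-K,\infty)$ space. On such a space, densities at finite $D_\lambda$-distance are joined by a geodesic.

The rate $k$ tends to $0$ with $\lambda$. Choosing $\lambda$ according to the time horizon gives the next theorem, which concerns only $W_2$. Let $\mathcal P_2^M$ be the space of measures of mass $M$ with finite second moment.

**Theorem B.** Let $X$ be an $\mathrm{RCD}(-K,N)$ space with $K>0$, $1<N<\infty$ and
$$v:=\inf_x\operatorname{vol}B(x,K^{-1/2})>0.$$
Let $P\in C^1([0,\infty))$ satisfy $P(0)=0$ and, for some $m>1$ and $c_0,c_1>0$,
$$c_0r^{m-1}\le P'(r)\le c_1r^{m-1},\qquad rP'(r)\ge(1-\tfrac1N)P(r).\tag{1.3}$$
Then $S_t$ extends to a continuous semigroup on $(\mathcal P_2^M,W_2)$. The orbit of $\mu$ is the only continuous curve starting at $\mu$ that is a bounded weak solution on $[\tau,\infty)$ for every $\tau>0$. With $\theta=Kt(M/v)^{m-1}$ and $C=C(N,m,c_0,c_1)$,
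$$W_2(S_t\mu,S_t\nu)\le L(\theta)\,W_2(\mu,\nu),\qquad
L(\theta)=\begin{cases}1+C\,\theta^{\frac2{2+N(m-1)}},&\theta\le1,\\[2pt] C\,\theta^{\frac1{2(m-1)}},&\theta>1.\end{cases}\tag{1.4}$$

These hypotheses cover all manifolds and all nonlinearities treated in [DMO].

**Theorem C.** Let $n\ge2$ and $X=\mathbb H^2\times T^{n-2}$, where $T^{n-2}$ is a flat torus of diameter at most $1/2$ (a point if $n=2$). Let $P(r)=r^m$ and $K=1$. For $\theta\ge\theta_0(m)$, the Lipschitz constant of $S_t$ on $(\mathcal P_2^M,W_2)$ is at least
$$c(m)\,\big(\theta/\log\theta\big)^{\frac1{2(m-1)}}.$$

So the long-time exponent in (1.4) is optimal. Shrinking the torus shows that the dependence on $v$ cannot be removed. A logarithmic gap between Theorems B and C remains.

### Method

We use the Hamiltonian method of [AMS1], as [DMO] do, and the Daneri–Savaré route to the EVI [DS]. The computation in Lemma 3.3 for a concave mobility $f$ is due, on flat convex domains, to Carrillo, Lisini, Savaré and Slepčev [CLSS]; see also [AMS1, Example 2.5].

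The new point is the following. Curvature enters that computation only through the ratio $G/f$, where $G'=f'P'$. For $f(r)=r\wedge\lambda$ we get $G(r)=P(r\wedge\lambda)$. The ratio is then at most $\lambda^{m-1}$, however large the density is.

## 2. Preliminaries

Below, $X$ is either a complete connected Riemannian manifold or an $\mathrm{RCD}(-K,N)$ space, $1<N\le\infty$, whose reference measure $\operatorname{vol}$ has full support. We write
$$V=W^{1,2}(X)\subset L^2\subset V',\qquad \Gamma(u,w)=\langle\nabla u,\nabla w\rangle,\qquad \Gamma(u)=|\nabla u|^2,$$
and $\operatorname{Dom}\Delta=\{u\in V:\Delta u\in L^2\}$.

A *nonlinearity* is a nondecreasing $P\in C^1([0,\infty))$ with $P(0)=0$. It is *regular* if $a\le P'\le1/a$ for some $a>0$. A *weak solution* is a curve $\rho_t$ in $\mathcal X$ such that, on each $[0,T]$, it is bounded in $L^1\cap L^\infty$, $P(\rho)\in L^2(0,T;V)$, and $\rho_t=\rho_0+\Delta\int_0^tP(\rho_r)\,dr$ in $V'$.

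### Actions and distances

For bounded $g\ge0$ and $w\in V'$ put
$$\|w\|_g^2=\sup_{\varphi\in V}\Big(2\langle w,\varphi\rangle-\int g\,\Gamma(\varphi)\Big).$$
Thus $\|w\|_g$ is the best constant in $|\langle w,\varphi\rangle|\le\|w\|_g(\int g\Gamma(\varphi))^{1/2}$.

A curve $\gamma=(\gamma^s)_{s\in[0,1]}$ in $\mathcal X$ is *admissible* if it is bounded in $L^1\cap L^\infty$ and absolutely continuous in $V'$, with derivative in $L^2(0,1;V')$. Its action for the mobility $f$ is
$$A_f(\gamma)=\int_0^1\|\partial_s\gamma^s\|^2_{f(\gamma^s)}\,ds.$$
Write $A_\lambda$ when $f(r)=r\wedge\lambda$ and $A_\infty$ when $f(r)=r$. Define $D_\lambda(\rho,\sigma)^2\in[0,\infty]$ as the infimum of $A_\lambda$ over admissible curves from $\rho$ to $\sigma$. Comparing mobilities gives
$$A_\infty(\gamma)\le A_\lambda(\gamma)\le\max(1,\Lambda/\lambda)\,A_\infty(\gamma)\qquad\text{if }\gamma^s\le\Lambda\text{ for all }s.\tag{2.1}$$

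A curve of finite action has constant mass, as one sees by testing with cutoffs of Lipschitz constant $1/R$ and letting $R\to\infty$.

If the speed of a curve is $\omega(s)=\|\partial_s\gamma^s\|_{\gamma^s\wedge\lambda}$, reparametrizing by the normalized primitive of $\omega+\eta$ gives a curve with speed at most $\int\omega+\eta$. Hence $D_\lambda$ is the infimum of lengths, and two densities at finite distance are joined by curves of speed at most $D_\lambda+\eta$, for any $\eta>0$. Since $\|\rho-\sigma\|_{V'}\le\sqrt\lambda\,D_\lambda(\rho,\sigma)$, it follows that $D_\lambda$ is an extended distance. Minimizers of the action are constant-speed geodesics.

### Quoted results

The first result needs no curvature bound.

**(F1)** [AMS1, Theorem 3.4]. For regular $P$ and $\rho\in\mathcal X$ there is a weak solution $\rho_t=S_t\rho$, continuous in $L^2$. The map $S_t$ is an $L^1$-contraction and does not increase $L^p$ norms, $1\le p\le\infty$. If $\Phi\in C^{1,1}_{\rm loc}$ is convex and $\Phi(0)=\Phi'(0)=0$, then
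$$\frac d{dt}\int\Phi(\rho_t)=-\int\Phi''(\rho_t)P'(\rho_t)\Gamma(\rho_t).\tag{2.2}$$
If $\rho\in V$, then $\partial_t\rho_t\in L^2(0,T;L^2)$ and $P(\rho_t)\in L^2(0,T;\operatorname{Dom}\Delta)$.

Since $\rho_t\in V$ for almost every $t$, this regularity always holds away from $t=0$. In particular the orbit is $C^1$ in $V'$ for $t>0$. The quantity $\int\Gamma(P(\rho_t))$ has derivative $-2\int P'(\rho_t)(\Delta P(\rho_t))^2\le0$. So (2.2) with $\Phi'=P$ gives
$$\int\Gamma(P(\rho_t))\le C(a)\,\|\rho\|_2^2/t.\tag{2.3}$$

The next four results hold on $\mathrm{RCD}(-K,N)$ spaces.

**(F2)** [AMS2, Theorem 3.1 and Corollary 4.3]. If $\varphi,g\in\operatorname{Dom}\Delta\cap L^\infty$ and $g\ge0$, then $\|\Gamma(\varphi)\|_2\le C\|\varphi\|_\infty(\|\varphi\|_2+\|\Delta\varphi\|_2)$ and
$$\int\Big(\tfrac12\Gamma(\varphi)\Delta g+\Delta\varphi\,\Gamma(g,\varphi)\Big)\ge-K\int g\,\Gamma(\varphi)-\big(1-\tfrac1N\big)\int g\,(\Delta\varphi)^2.$$

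**(F3)** [GH], [AMS1, Theorems 6.6 and 8.2]. A curve of uniformly bounded densities of equal mass is $2$-absolutely continuous in $W_2$ if and only if it is admissible with $A_\infty<\infty$. Its metric speed is then $\|\partial_s\gamma^s\|_{\gamma^s}$. In particular $W_2\le D_\lambda$.

**(F4)** [R, Theorem 1.3]. Two bounded densities of equal mass and bounded support are joined by a $W_2$-geodesic with uniformly bounded densities.

**(F5)** The heat semigroup $H_s$ preserves mass [AGS]. Suppose $K=1$, $N<\infty$, and all unit balls have measure at least $1$. Then the heat kernel bound of [JLZ] and the Bishop–Gromov inequality give $\|H_s\|_{L^1\to L^\infty}\le B(N)s^{-N/2}$ for $s\le1$.

### Two approximation lemmas

For a general nonlinearity put $P_\varepsilon(r)=P(r)+\varepsilon r$. For data bounded by $R$, only the values of $P_\varepsilon$ on $[0,R]$ matter. We may therefore treat $P_\varepsilon$ as regular, and we denote its flow by $S^\varepsilon_t$.

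**Lemma 2.1.** For every nonlinearity $P$ and $\rho\in\mathcal X$ there is a unique weak solution $S_t\rho$. For every $t$, $S_t^\varepsilon\rho\rightharpoonup S_t\rho$ in $L^2$. The semigroup $S_t$ contracts $L^1$, does not increase $L^p$ norms, and has right-continuous orbits in $L^2$. On RCD spaces it preserves mass.

*Proof.* We use Oleĭnik's argument. Let $\rho^1,\rho^2$ be weak solutions with the same datum for $P_{\varepsilon_1},P_{\varepsilon_2}$, where $\varepsilon_i\ge0$. Then $u=\rho^1-\rho^2$ equals $\Delta Z$, with $Z_t=\int_0^t(P_{\varepsilon_1}(\rho^1)-P_{\varepsilon_2}(\rho^2))$. Pairing with $\partial_tZ$ gives
$$\frac12\int\Gamma(Z_t)+\int_0^t\!\!\int u\,\big(P(\rho^1)-P(\rho^2)\big)\le C(\varepsilon_1+\varepsilon_2)t.$$
The second integrand is at least $c|P(\rho^1)-P(\rho^2)|^2$. Taking $\varepsilon_1=\varepsilon_2=0$ proves uniqueness.

The same estimate shows that, as $\varepsilon\to0$, $S_t^\varepsilon\rho$ converges in $V'$, locally uniformly in $t$, and hence weakly in $L^2$. Call the limit $\rho_t$. Also $P(S^\varepsilon_t\rho)$ converges strongly in $L^2(X\times(0,T))$, and its limit is $P(\rho_t)$ by Minty's monotonicity argument. By (2.2), $P_\varepsilon(S_t^\varepsilon\rho)$ is bounded in $L^2(0,T;V)$. So $\rho_t$ is a weak solution.

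The norm inequalities pass to weak limits. Weak continuity and monotonicity of the $L^2$ norm give right continuity.

Finally, $\rho_t-\rho=\Delta Z$, where now $Z=\int_0^tP(\rho_r)\,dr\in L^1$. Integrating $H_1Z-Z=\int_0^1H_s\Delta Z\,ds$ over $X$ and using (F5) gives $\int\Delta Z=0$. ∎

**Lemma 2.2.** Let $f\ge0$ be bounded, continuous and concave. Let $\gamma_j$ be admissible curves with $\sup_jA_f(\gamma_j)<\infty$. Suppose $\gamma_j^s\rightharpoonup\gamma^s$ in $L^2$ for each $s$, and $\gamma$ is bounded in $L^1\cap L^\infty$. Then $\gamma$ is admissible and $A_f(\gamma)\le\liminf A_f(\gamma_j)$.

*Proof.* Since $f$ is bounded, $\partial_s\gamma_j$ is bounded in $L^2(0,1;V')$, so it converges weakly to $\partial_s\gamma$. Since $V$ is separable, $A_f(\gamma)$ is the supremum, over simple functions $\varphi:(0,1)\to V$, of
$$\int_0^1\Big(2\langle\partial_s\gamma^s,\varphi^s\rangle-\int f(\gamma^s)\Gamma(\varphi^s)\Big)ds.$$
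The map $\rho\mapsto\int f(\rho)\Gamma(\varphi^s)$ is bounded, concave and continuous on the positive cone of $L^2$. It is therefore weakly upper semicontinuous, and Fatou's lemma concludes. ∎

## 3. The main estimate

In this section $X$ is $\mathrm{RCD}(-K,N)$ with $N\le\infty$. We assume that $P$ is a nonlinearity and that $\lambda>0$, $q\ge0$ satisfy
$$(r\wedge\lambda)P'(r)\ge\big(1-\tfrac1N\big)P(r\wedge\lambda),\qquad P(r\wedge\lambda)\le q\,(r\wedge\lambda)\qquad(r\ge0).\tag{H}$$
Put $k=Kq$. For $P(r)=r^m$, condition (H) holds for every $\lambda$ and $N$, with $q=\lambda^{m-1}$.

**Theorem 3.1.** Assume (H).

(a) If $\gamma$ is admissible and $A_\lambda(\gamma)<\infty$, then $S_t\gamma$ is admissible and $A_\lambda(S_t\gamma)\le e^{2kt}A_\lambda(\gamma)$.

(b) Suppose also $\int_0^1P'(r)\,dr/r<\infty$, so that $E_\lambda$ is finite on $\mathcal X$. Then for $\rho,\sigma\in\mathcal X$,
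$$D_\lambda^2(S_t\rho,\sigma)+2t\big(E_\lambda(S_t\rho)-E_\lambda(\sigma)\big)\le\Big(\int_0^1e^{2kst}ds\Big)D_\lambda^2(\rho,\sigma).$$

We begin with the backward equation; compare [AMS1, Theorem 4.1].

**Lemma 3.2.** Let $\alpha$ be measurable on $X\times(0,T)$ with $a\le\alpha\le1/a$. For $\psi\in V$ and $g\in L^2(X\times(0,T))$, the problem
$$\partial_t\varphi+\alpha\Delta\varphi=g,\qquad\varphi_T=\psi$$
has a unique solution in $L^2(0,T;\operatorname{Dom}\Delta)\cap H^1(0,T;L^2)\subset C([0,T];V)$. Its norm is at most $C(a,T)(\|\psi\|_V+\|g\|_2)$.

If $\alpha_j\to\alpha$ locally in measure, with the same bounds, then the solutions converge in this space. If $g=0$, then $\|\varphi_t\|_\infty\le\|\psi\|_\infty$.

*Proof.* The identity $\frac12\frac d{dt}\int\Gamma(\varphi)=\int\alpha(\Delta\varphi)^2-\int g\Delta\varphi$ gives the a priori bound. Existence follows from the case $\alpha=1$ by the method of continuity.

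The difference of the solutions for $\alpha_j$ and $\alpha$ solves the $\alpha_j$-problem with zero final datum and source $(\alpha-\alpha_j)\Delta\varphi$. This source tends to $0$ in $L^2$.

Let $g=0$ and $c=\|\psi\|_\infty$. If $\alpha$ does not depend on $t$, then
$$\frac d{dt}\int\alpha^{-1}(\pm\varphi-c)_+^2=2\int\Gamma\big((\pm\varphi-c)_+\big)\ge0,$$
so $|\varphi|\le c$. In general, approximate $\alpha$ by coefficients that are piecewise constant in $t$. ∎

**Lemma 3.3.** Let $P$ be regular and satisfy (H), and let $f(r)=\delta+r\wedge\lambda$ with $\delta>0$. Let $\rho_t=S_t\rho$ with $\rho\in\mathcal X$. Let $\varphi$ solve $\partial_t\varphi+P'(\rho_t)\Delta\varphi=0$ with $\varphi_T\in V\cap L^\infty$. Then
$$\int f(\rho_0)\Gamma(\varphi_0)\le e^{2kT}\int f(\rho_T)\Gamma(\varphi_T).$$

*Proof.* The function $I(t)=\int f(\rho_t)\Gamma(\varphi_t)$ is continuous on $[0,T]$. We may therefore start at a small positive time and assume $\rho_0\in V$. By (F1), (F2) and Lemma 3.2, the functions $\partial_t\rho$, $\partial_t\varphi$, $\Delta\varphi$, $\Gamma(\rho)$ and $\Gamma(\varphi)$ lie in $L^2(X\times(0,T))$.

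First let $f$ be any nonnegative, nondecreasing, concave $C^2$ function. Put $g_t=f(\rho_t)$ and $G(r)=\int_0^rf'P'$. Integrating by parts,
$$I(t+h)-I(t)=\int(g_{t+h}-g_t)\Gamma(\varphi_{t+h})-\int(\varphi_{t+h}-\varphi_t)\big[g_t\Delta(\varphi_{t+h}+\varphi_t)+\Gamma(g_t,\varphi_{t+h}+\varphi_t)\big].$$
Divide by $h$ and let $h\to0$. Each factor converges in $L^2$ on space-time, locally in $t$. So $I$ is absolutely continuous and
$$\frac12I'=\int\Big(\tfrac12f'(\rho)\,\Delta P(\rho)\,\Gamma(\varphi)+\Delta\varphi\,\Gamma(G(\rho),\varphi)+f(\rho)P'(\rho)(\Delta\varphi)^2\Big).$$

The function $G\circ P^{-1}$ is $C^2$, with derivative $f'\circ P^{-1}$. For almost every $t$ we have $P(\rho)\in\operatorname{Dom}\Delta$ and $\Gamma(P(\rho))\in L^2$. The chain rule then gives $G(\rho)\in\operatorname{Dom}\Delta$ and
$$\Delta G(\rho)=f'(\rho)\Delta P(\rho)+f''(\rho)P'(\rho)\Gamma(\rho)\le f'(\rho)\Delta P(\rho).$$
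Apply (F2) with weight $G(\rho)\ge0$ and integrate in time. For $t_1<t_2$,
$$\frac{I(t_2)-I(t_1)}2\ge\int_{t_1}^{t_2}\!\!\int\Big(-K\,G(\rho)\Gamma(\varphi)+\big[fP'-(1-\tfrac1N)G\big](\rho)\,(\Delta\varphi)^2\Big).\tag{3.1}$$

Apply (3.1) to mollifications of $\delta+r\wedge\lambda$. The corresponding functions $f$ and $G$ converge locally uniformly. Hence (3.1) holds for $f(r)=\delta+r\wedge\lambda$ and $G(r)=P(r\wedge\lambda)$.

By (H), the square bracket is nonnegative and $G\le qf$. Thus $I(t_2)-I(t_1)\ge-2k\int_{t_1}^{t_2}I$, so $e^{2kt}I(t)$ is nondecreasing. ∎

The proof uses (H) only on the range of the solution, so it also applies to $P_\varepsilon$, with $q+\varepsilon$ in place of $q$.

**Lemma 3.4.** Let $P$ and $f$ be as in Lemma 3.3, and let $\gamma$ be admissible. Let $\tau(s)=\tau_0+\tau_1s$ with $\tau_0>0$ and $\tau_1\ge0$. Then $\zeta^s=S_{\tau(s)}\gamma^s$ is admissible and bounded in $V$. For almost every $s$,
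$$\|\partial_s\zeta^s-\tau_1\Delta P(\zeta^s)\|_{f(\zeta^s)}\le e^{k\tau(s)}\|\partial_s\gamma^s\|_{f(\gamma^s)}.$$

*Proof.* The difference $u=\tilde\rho-\rho$ of two solutions satisfies $\partial_tu=\Delta(\alpha u)$, where $\alpha=\int_0^1P'(\rho+ru)\,dr$. With $\varphi$ as in Lemma 3.2,
$$\langle u_T,\psi\rangle-\int_0^T\!\!\int ug=\langle u_0,\varphi_0\rangle.\tag{3.2}$$
By duality, uniformly for bounded $T$,
$$\|u_T\|_{V'}+\|u\|_{L^2(X\times(0,T))}\le C\|u_0\|_{V'}.\tag{3.3}$$
Together with (2.3), this shows that $\zeta$ is admissible and bounded in $V$.

Fix $s$ at which $\gamma$ and $\zeta$ are differentiable in $V'$, and let $\psi\in V\cap L^\infty$. Apply (3.2) with $g=0$ and $T=\tau(s+h)$ to the solutions starting from $\gamma^s$ and $\gamma^{s+h}$. Writing $\varphi^h$ for the backward solution,
$$\langle\zeta^{s+h}-\zeta^s,\psi\rangle-\langle S_{\tau(s+h)}\gamma^s-S_{\tau(s)}\gamma^s,\psi\rangle=\langle\gamma^{s+h}-\gamma^s,\varphi^h_0\rangle.$$

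Rescale time linearly so that all the backward problems are posed on $(0,\tau(s))$. By (3.3) and the $L^2$-continuity of orbits, their coefficients converge in measure to $P'(S_t\gamma^s)$ as $h\to0$. Hence $\varphi_0^h\to\varphi_0$ in $V$, where $\varphi$ is as in Lemma 3.3. Dividing by $h$ and using that lemma,
$$\langle\partial_s\zeta^s-\tau_1\Delta P(\zeta^s),\psi\rangle=\langle\partial_s\gamma^s,\varphi_0\rangle\le e^{k\tau(s)}\|\partial_s\gamma^s\|_{f(\gamma^s)}\Big(\int f(\zeta^s)\Gamma(\psi)\Big)^{1/2}.$$
Bounded functions are dense in $V$, so the claim follows. ∎

*Proof of Theorem 3.1.* Put $k_\varepsilon=K(q+\varepsilon)$ and $f=\delta+r\wedge\lambda$.

(a) Lemma 3.4 with $\tau_0=t$ and $\tau_1=0$ gives $A_f(S_t^\varepsilon\gamma)\le e^{2k_\varepsilon t}A_\lambda(\gamma)$. Let $\varepsilon\to0$, using Lemmas 2.1 and 2.2. Then let $\delta\to0$, using monotone convergence.

(b) Assume $D_\lambda(\rho,\sigma)<\infty$. Take $\gamma$ from $\sigma$ to $\rho$ with speed at most $\ell=D_\lambda(\rho,\sigma)+\eta$. Put $\zeta^s=S^\varepsilon_{\tau_0+st}\gamma^s$. Define $E_{\varepsilon,\delta}$ as in (1.2), with $U''=P_\varepsilon'/f$, and put $\xi^s=U'(\zeta^s)$. This curve is bounded in $V$. By convexity,
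$$\langle\zeta^{s+h}-\zeta^s,\xi^s\rangle\le E_{\varepsilon,\delta}(\zeta^{s+h})-E_{\varepsilon,\delta}(\zeta^s)\le\langle\zeta^{s+h}-\zeta^s,\xi^{s+h}\rangle.$$
So $E_{\varepsilon,\delta}(\zeta^s)$ is absolutely continuous. The first inequality, used for both signs of $h$, identifies its derivative as $\langle\partial_s\zeta^s,\xi^s\rangle$.

We have $\langle-\Delta P_\varepsilon(\zeta),\varphi\rangle=\int f(\zeta)\Gamma(\xi,\varphi)$. Replacing $\varphi$ by $\varphi+t\xi$ in the definition of the norm gives
$$\|\partial_s\zeta-t\Delta P_\varepsilon(\zeta)\|^2_{f(\zeta)}=\|\partial_s\zeta\|_{f(\zeta)}^2+2t\langle\partial_s\zeta,\xi\rangle+t^2\int f(\zeta)\Gamma(\xi).$$
Drop the last term, integrate in $s$, and apply Lemma 3.4. Since $E_{\varepsilon,\delta}(\zeta^0)\le E_{\varepsilon,\delta}(\sigma)$ by (2.2), and $E_{0,\delta}\le E_{\varepsilon,\delta}$, we obtain
$$A_f(\zeta)+2t\big(E_{0,\delta}(\zeta^1)-E_{\varepsilon,\delta}(\sigma)\big)\le\ell^2\int_0^1e^{2k_\varepsilon(\tau_0+st)}ds.$$

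Let $\tau_0\to0$ and then $\varepsilon\to0$. Here we use Lemma 2.2, weak lower semicontinuity of the convex functional $E_{0,\delta}$, and $E_{\varepsilon,\delta}(\sigma)\le E_{0,\delta}(\sigma)+\varepsilon\|\sigma\|_2^2/(2\delta)$. The limit curve $S_{st}\gamma^s$ joins $\sigma$ to $S_t\rho$. Finally let $\delta\to0$ by monotone convergence, and let $\eta\to0$. ∎

## 4. Proof of Theorem A

For the first three steps let $X$ be $\mathrm{RCD}(-K,\infty)$. This includes complete manifolds with $\mathrm{Ric}\ge-K$.

**Statements 2, 3 and 4.** Statement 3 is Theorem 3.1(a). For statement 2, subtract $D_\lambda^2(\rho,\sigma)$ in Theorem 3.1(b), divide by $2t$ and let $t\downarrow0$. Since $\liminf_{t\downarrow0} E_\lambda(S_t\rho)\ge E_\lambda(\rho)$, this gives the EVI at $t=0$. The semigroup property gives it at all times.

The implication 2 ⇒ 4 is purely metric [DS]. Let $\gamma$ be a geodesic of length $D$. By the triangle inequality, for every $z$,
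$$(1-s)D_\lambda^2(z,\gamma^0)+sD_\lambda^2(z,\gamma^1)\ge s(1-s)D^2,\tag{4.1}$$
with equality at $z=\gamma^s$. Add the EVIs at $t=0$ for $\rho=\gamma^s$ and $\sigma=\gamma^0,\gamma^1$, with weights $1-s$ and $s$. The result is
$$E_\lambda(\gamma^s)\le(1-s)E_\lambda(\gamma^0)+sE_\lambda(\gamma^1)+\tfrac k2s(1-s)D^2.$$

**Statement 5.** This step is essentially the estimate of [AMS1], applied to a truncated nonlinearity. Choose a nondecreasing $Q$, of class $C^1$ on $(0,\infty)$, with $Q(r)=r^\kappa$ on $[0,\lambda]$ and $Q\le\lambda^\kappa+\eta$. Put $\tilde P(r)=rQ(r)$. By uniqueness, its flow $\tilde S_t$ agrees with $S_t$ on data bounded by $\lambda$. Also $\tilde P$ satisfies (H) at every threshold $\lambda'$, with $N=\infty$ and $q=\lambda^\kappa+\eta$.

Let $\rho,\sigma\le\lambda$ have bounded support, and let $\gamma$ be the geodesic from (F4). Take $\lambda'\ge\sup_s\|\gamma^s\|_\infty$. By Theorem 3.1(a) and (F3),
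$$W_2^2(S_t\rho,S_t\sigma)\le A_{\lambda'}(\tilde S_t\gamma)\le e^{2Kqt}A_{\lambda'}(\gamma)=e^{2Kqt}W_2^2(\rho,\sigma).$$
Let $\eta\to0$. For general supports, restrict an optimal plan to $B_R\times B_R$ and apply the estimate to its marginals. Then let $R\to\infty$, using the $L^1$-contraction and the lower semicontinuity of $W_2$.

**Existence of geodesics.** Let $D=D_\lambda(\rho,\sigma)<\infty$. Take curves $\gamma_j$ from $\rho$ to $\sigma$ with speed at most $D+1/j$. Choose $\Lambda\ge\lambda$ with $\rho,\sigma\le\Lambda$.

The auxiliary nonlinearity $\hat P(r)=(r-\Lambda)_+^2$ satisfies (H) with $q=0$. Its flow $\hat S_t$ fixes $\rho$ and $\sigma$, and its energy is $\hat E(z)=\frac1{3\lambda}\int(z-\Lambda)_+^3$. By Theorem 3.1(a), the curves $\zeta_j=\hat S_1\gamma_j$ join $\rho$ to $\sigma$ with action at most $(D+1/j)^2$. By Theorem 3.1(b) and (4.1),
$$2\hat E(\zeta_j^s)\le s(1-s)\big[(D+1/j)^2-D^2\big]\longrightarrow0.$$
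Their mass is fixed, so they are uniformly bounded in $L^2$. They are also equicontinuous in $V'$. A subsequence therefore converges weakly in $L^2$ for every $s$. The limit has $\hat E=0$, so it is bounded by $\Lambda$. By Lemma 2.2 it is admissible and minimizes the action.

**The converse.** Let $X$ be any complete connected manifold. Since 2 implies 4, it suffices to show that each of 3, 4 and 5 implies 1.

Take $\psi,\rho\in C_c^\infty$ with $0\le\rho<\lambda$. For small $s\ge0$, the method of characteristics gives smooth compactly supported solutions of
$$\partial_s\psi_s+\tfrac12|\nabla\psi_s|^2=0,\qquad\partial_s\rho^s+\operatorname{div}(\rho^s\nabla\psi_s)=0,$$
starting from $(\psi,\rho)$, with $\rho^s\le\lambda$. The quantity $\mathsf e=\int|\nabla\psi_s|^2\rho^s$ is constant, and
$$\int\psi_s\rho^s-\int\psi\rho=s\,\mathsf e/2.\tag{4.2}$$

Let $W$ denote either $W_2$ or $D_\lambda$. Then $W^2(\rho,\rho^s)\le s^2\mathsf e$. Also, for all $\sigma,\sigma'\in\mathcal X$,
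$$\int\psi_s\sigma'-\int\psi\,\sigma\le W^2(\sigma,\sigma')/(2s).\tag{4.3}$$
For $W_2$, this follows from $\psi_s(y)-\psi(x)\le d(x,y)^2/(2s)$, which one obtains by differentiating $\psi_r$ along a geodesic. For $D_\lambda$, it follows because along any admissible $\gamma$,
$$\frac d{dr}\int\psi_{rs}\gamma^r=\langle\partial_r\gamma^r,\psi_{rs}\rangle-\frac s2\int\gamma^r|\nabla\psi_{rs}|^2\le\frac1{2s}\|\partial_r\gamma^r\|^2_{\gamma^r\wedge\lambda}.$$
By (4.2) and (4.3), $(\rho^s)$ is a $D_\lambda$-geodesic with speed $\sqrt{\mathsf e}$.

Put $b(s)=\int(\rho^s)^m\Delta\psi_s$. We claim that $b'(0)\le k\,\mathsf e$.

If 3 or 5 holds, then (4.3) gives
$$\int\psi_s\,S_t\rho^s-\int\psi\,S_t\rho\le e^{2kt}s\,\mathsf e/2,$$
with equality at $t=0$. Differentiating at $t=0$ yields $b(s)-b(0)\le ks\,\mathsf e$, which proves the claim. If 4 holds, then $E_\lambda(\rho^s)+k\,\mathsf e\,s^2/2$ is convex in $s$. Since $\frac d{ds}E_\lambda(\rho^s)=-b(s)$, the claim follows again.

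Integration by parts and Bochner's formula give
$$b'(0)=-\int\rho^m\Big(|\nabla^2\psi|^2+\mathrm{Ric}(\nabla\psi,\nabla\psi)+\kappa(\Delta\psi)^2\Big).$$
Let $\rho$ increase to $\lambda\mathbf 1_B$, where $B$ is an open ball. Since $k\lambda=K\lambda^m$,
$$\int_B\Big(|\nabla^2\psi|^2+\kappa(\Delta\psi)^2+\mathrm{Ric}(\nabla\psi,\nabla\psi)+K|\nabla\psi|^2\Big)\ge0.$$
Choose $\psi$ with arbitrary gradient and zero Hessian at the centre of $B$, and shrink $B$. This gives $\mathrm{Ric}\ge-K$. ∎

## 5. Proof of Theorem B

Multiply the distance by $\sqrt K$, divide the measure by $v$, and divide densities by $M/v$. Replace $P(r)$ by $(M/v)^{-m}P(Mr/v)$, which still satisfies (1.3). We may thus assume $K=v=M=1$ and $\theta=t$.

**Step 1: smoothing.** We show that for $\rho\in\mathcal X$ of mass $1$,
$$\|S_t\rho\|_\infty\le C\big(1+t^{-\frac N{2+N\kappa}}\big).\tag{5.1}$$
By Lemma 2.1 it suffices to treat $P_\varepsilon$. We apply the Nash–Moser iteration above a level $b>0$, where the equation is uniformly parabolic.

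Writing $\|w\|_2^2=\langle w-H_sw,w\rangle+\langle H_sw,w\rangle$ and using (F5) gives
$$\|w\|_2^2\le s\int\Gamma(w)+Bs^{-N/2}\|w\|_1^2\qquad(0<s\le1).\tag{5.2}$$
Put $u_\tau=(S^\varepsilon_\tau\rho-b)_+$, $a=c_0b^\kappa$ and $y_j(\tau)=\int u_\tau^{2^j}$. Then $y_0\le1$, and (2.2) gives
$$y_{j+1}'\le-2a\int\Gamma(u^{2^j}).$$

Let $t_j=(1-2^{-j})t$, $Y_0=1$, and $Y_j=y_j(t_j)$ for $j\ge1$. We may assume that all $Y_j$ are positive, since otherwise $u_t=0$. On $[t_j,t_{j+1}]$ we have $y_j\le Y_j$. Put $z=y_{j+1}/(2BY_j^2)$, a nonincreasing function. While $z\ge1$, inequality (5.2) with $w=u^{2^j}$ and $s=z^{-2/N}$ gives $z'\le-az^{1+2/N}$. Therefore
$$Y_{j+1}\le C\,2^{jN/2}\big(1+(at)^{-N/2}\big)Y_j^2.$$
Taking $2^{j+1}$-th roots and iterating gives $\|u_t\|_\infty\le C(1+(at)^{-N/2})$. The choice $b=t^{-N/(2+N\kappa)}$ proves (5.1).

**Step 2: a good threshold at every scale.** Let $\ell>0$ and $Q(r)=P(r)/r$. By (1.3), $c_0r^\kappa\le mQ(r)\le c_1r^\kappa$. Hence $Q$ attains its minimum over $[\ell,\infty)$ at some $\lambda$ with $\lambda^\kappa\le(c_1/c_0)\ell^\kappa$. For $r\ge\lambda$,
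$$P'(r)\ge(1-\tfrac1N)Q(r)\ge(1-\tfrac1N)Q(\lambda).$$
For $r\le\lambda$ the first inequality of (H) is part of (1.3). So (H) holds for this $\lambda$, with $q=C\ell^\kappa$.

Let $\gamma$ be admissible, with $A_\infty(\gamma)<\infty$ and densities at most $\Lambda$. Theorem 3.1(a) and (2.1) now give
$$A_\infty(S_t\gamma)\le\max(1,\Lambda/\ell)\,e^{C\ell^\kappa t}A_\infty(\gamma)\qquad\text{for every }\ell>0.\tag{5.3}$$

**Step 3: short times.** Let $t\le1$, and let $\gamma$ be as above, with mass $1$. Put $s_j=2^{-j}t$. By (5.1), the curve $S_{s_{j+1}}\gamma$ has densities at most $\Lambda_j=Cs_{j+1}^{-N/(2+N\kappa)}$.

Apply (5.3) on the time interval $[s_{j+1},s_j]$ with $\ell=\Lambda_j$. The action grows by at most the factor $\exp(Cs_{j+1}^{2/(2+N\kappa)})$. On the remaining interval $[0,s_J]$, take $\ell=\sup_s\|\gamma^s\|_\infty$. This gives a factor that tends to $1$ as $J\to\infty$. Summing the geometric series,
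$$A_\infty(S_t\gamma)\le\exp\big(Ct^{\frac2{2+N\kappa}}\big)A_\infty(\gamma).\tag{5.4}$$

**Step 4: long times.** Let $t>1$. The curve $S_1\gamma$ has densities at most $C$ and action at most $CA_\infty(\gamma)$. Apply (5.3) to it on $[1,t]$ with $\ell=t^{-1/\kappa}$. This gives
$$A_\infty(S_t\gamma)\le C\,t^{1/\kappa}A_\infty(\gamma).\tag{5.5}$$

**Step 5: conclusion.** Apply (5.4) and (5.5) to the geodesics of (F4), and use (F3). This proves (1.4) for bounded densities with bounded support. Normalized truncations converge both in $L^1$ and in $W_2$. So the $L^1$-contraction and the lower semicontinuity of $W_2$ extend (1.4) to $\mathcal X\cap\mathcal P_2^1$.

Theorem 3.1(b) with $\sigma=\rho$, and any $\lambda$ from Step 2, gives
$$W_2^2(S_t\rho,\rho)\le2tE_\lambda(\rho).$$
Hence the dense set $\mathcal X\cap\mathcal P_2^1$ is invariant, and its orbits are $W_2$-continuous. The Lipschitz constants are locally bounded in $t$, so $S_t$ extends to a continuous semigroup on $\mathcal P_2^1$ satisfying (1.4) and (5.1).

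In particular $S_\tau\mu\in\mathcal X$ for $\tau>0$, so the orbit is a bounded weak solution on $[\tau,\infty)$. If $\mu_t$ is another continuous curve with this property and $\mu_0=\mu$, then $\mu_t=S_{t-\tau}\mu_\tau$ by Lemma 2.1. Letting $\tau\to0$ gives $\mu_t=S_t\mu$. ∎

## 6. Proof of Theorem C

Let $\omega$ be the volume of the torus. It is comparable to $v$, with universal constants. Densities that do not depend on the torus variable evolve by the PME on $\mathbb H^2$, where they have mass $M/\omega$. Their $W_2$-distances on $X$ are $\sqrt\omega$ times those on $\mathbb H^2$. By scaling, it suffices to treat $X=\mathbb H^2$ and $M=1$, and to prove the bound with $t\ge e^2$ in place of $\theta$.

**A conserved quantity.** In the disc model let $h(z)=\operatorname{Re}z$. This function is bounded and harmonic, with $|\nabla h|\le1/2$ and $\int|\nabla h|^2=\pi$. Let $\chi_R$ be smooth radial cutoffs with uniformly bounded gradient and Laplacian. Testing the equation with $h\chi_R$ and using dominated convergence gives
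$$\int h\,S_t\rho=\int h\,\rho.\tag{6.1}$$

**Decay.** The decay rate $(\log t/t)^{1/\kappa}$ on hyperbolic space is due to Vázquez [V]. We prove the version that we need.

Let $\rho\in\mathcal X$ have mass $1$, let $p\ge2$, and put $\rho_t=S_t^\varepsilon\rho$ and $y=\int\rho_t^p$. We use (2.2), then the spectral gap $\int\Gamma(w)\ge\frac14\int w^2$, then Jensen's inequality for the probability density $\rho_t$:
$$y'\le-\frac{4mp(p-1)}{(p+\kappa)^2}\int\Gamma\big(\rho_t^{(p+\kappa)/2}\big)\le-c\int\rho_t^{p+\kappa}\le-c\,y^{1+\frac\kappa{p-1}},\qquad c=\frac{2m}{(m+1)^2}.$$
Integrating and letting $\varepsilon\to0$,
$$\|S_t\rho\|_p\le\Big(\frac{p-1}{c\kappa t}\Big)^{\frac{p-1}{p\kappa}}.$$
Take $p=\log t$. The norm of $|\nabla h|^2$ in $L^{p/(p-1)}$ is at most $\pi$, so Hölder's inequality gives
$$\int|\nabla h|^2\,S_t\rho\le C(m)\,(\log t/t)^{1/\kappa}.\tag{6.2}$$

**Conclusion.** Fix bounded, compactly supported probability densities $\gamma^0,\gamma^1$ with $\int h\gamma^0\ne\int h\gamma^1$. Join them by the geodesic $\gamma$ from (F4).

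If $S_t$ is $L$-Lipschitz, then the curve $S_t\gamma$ has $W_2$-speed at most $L\,W_2(\gamma^0,\gamma^1)$. Apply (F3) to this curve with the test function $h\chi_R$, and let $R\to\infty$. By (6.1) and (6.2),
$$\Big|\int h\,(\gamma^1-\gamma^0)\Big|=\Big|\int h\,(S_t\gamma^1-S_t\gamma^0)\Big|\le C(m)\,L\,W_2(\gamma^0,\gamma^1)\Big(\frac{\log t}t\Big)^{\frac1{2\kappa}}.$$
Hence $L\ge c(m)(t/\log t)^{1/(2\kappa)}$. ∎

For the heat flow on $\mathbb H^2$, the same argument with $\|H_t\rho\|_2\le e^{-t/4}\|\rho\|_2$ gives $L\ge ce^{t/8}$. The polynomial bound of Theorem B is therefore an effect of the nonlinearity.
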